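# A short proof of the oracle rates for kernel semi-functional linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Fan and Zhu showed that doubly penalized least squares estimates each component of a semi-functional linear model as fast as if the other were known. We give a short, self-contained proof of both of their theorems, with exponential confidence. It uses the normal equations, the concavity of the square root and Markov's inequality, and no empirical-process or concentration theorem. The statements in their arXiv text need two corrections, and we prove that both are unavoidable.

## 1. The theorem

### Setting

We observe $n$ independent copies of $(X,Z,Y)$, where

$$Y=\int_{\mathcal T}X(t)\beta^0(t)\,dt+g^0(Z)+\epsilon,\qquad \mathbb E[X\mid Z]=0 .$$

Here $\mathcal T\subset\mathbb R$ is a fixed compact set, $X\in L_2(\mathcal T)$ and $Z\in\mathcal Z\subset\mathbb R^p$. The functions $\beta^0$ and $g^0$ lie in the reproducing kernel Hilbert spaces $\mathcal H_K$ and $\mathcal H_G$ of continuous kernels $K$ and $G$. Let $L_K$ and $L_G$ be the integral operators of these kernels, on $L_2(\mathcal T)$ and $L_2(P_Z)$ respectively. Let $L_C$ be the covariance operator of $X$.

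The assumptions are those of Guo, Fan and Zhu [1].

* **(A1)** The error $\epsilon$ is $N(0,1)$ and independent of $(X,Z)$.
* **(A2)** $\|X\|_{L_2}\le D_x$ almost surely, $K(t,t)\le D_K$ and $G(z,z)\le D_G$.
* **(A3)** For some $r,m>0$, the $k$-th eigenvalue of $L_K^{1/2}L_CL_K^{1/2}$ is at most $c_1k^{-2r}$, and that of $L_G$ is at most $c_2k^{-2m}$.

A pair $f=(\beta,g)$ defines the function $f(X,Z)=\int X\beta+g(Z)$. Write $\|\cdot\|$ for the $L_2$ norm under the law of $(X,Z)$. For $\lambda,\xi>0$, the estimator $\hat f=(\hat\beta,\hat g)$ of $f^0=(\beta^0,g^0)$ is the unique minimizer of

$$\frac1n\sum_{i=1}^n\bigl(Y_i-f(X_i,Z_i)\bigr)^2+\lambda^2\|\beta\|_K^2+\xi^2\|g\|_G^2 .$$

Errors are measured by

$$\tau(f)=\|f\|+\lambda\|\beta\|_K+\xi\|g\|_G,\qquad \tau_I(\beta)=\Bigl\|\int X\beta\Bigr\|+\lambda\|\beta\|_K .$$

The hypotheses of [1] on the radii $R$ and $R_I$, for a small constant $\delta$, are

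$$\lambda^2\|\beta^0\|_K^2+\xi^2\|g^0\|_G^2\le\delta^2R^2,\qquad \lambda\le\xi\le R, \tag{H1}$$

$$\lambda\|\beta^0\|_K\le\delta R_I,\qquad \lambda\le R_I\le R\le1,\qquad R_I\ge R\lambda/\xi . \tag{H2}$$

### Statement

Put

$$\kappa^2=1+\operatorname{Leb}(\mathcal T)D_KD_x^2+D_G,\qquad L=\frac1{104\,\kappa}.$$

**Theorem 1.** *Assume (A1)–(A3) and let $0<\delta\le1/4$. There is a constant $M$, depending only on $\kappa,c_1,c_2,r,m$, with the following property. Let $A\ge1$ satisfy*

$$A\lambda\ge Mn^{-r/(2r+1)},\qquad A\xi\ge Mn^{-m/(2m+1)}. \tag{T}$$

*Then, with probability at least $1-3\exp(-nL^2\lambda^2)$, both of the following hold.*

*(a) If $R$ satisfies (H1), then $\tau(\hat f-f^0)\le A^3R$.*

*(b) If also $R_I$ satisfies (H2), then $\tau_I(\hat\beta-\beta^0)\le A^5R_I$.*

The case $A=1$ gives exactly the conclusions $\tau\le R$ and $\tau_I\le R_I$ of [1, Theorems 1 and 2]. Allowing $A>1$ covers every other tuning with $\lambda\le\xi$. In particular it gives [1, Remark 1] with no restriction on the tuning constants.

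**Corollary 2.** *Let $r>m$, $\lambda^2\asymp n^{-2r/(2r+1)}$ and $\xi^2\asymp n^{-2m/(2m+1)}$. There are $c,C>0$ such that, for all large $n$, with probability at least $1-3\exp(-cn^{1/(2r+1)})$,*

$$\Bigl\|\int X(\hat\beta-\beta^0)\Bigr\|^2\le Cn^{-\frac{2r}{2r+1}},\qquad \|\hat g-g^0\|^2\le\|\hat f-f^0\|^2\le Cn^{-\frac{2m}{2m+1}} .$$

*The constants are uniform over bounded sets of $(\beta^0,g^0)$ in $\mathcal H_K\oplus\mathcal H_G$.*

*Proof.* For large $n$ we have $\lambda\le\xi$, and (T) holds with a fixed $A$. Put $D=1+4\|\beta^0\|_K+4\|g^0\|_G$, and apply Theorem 1 with $\delta=1/4$, $R=D\xi$ and $R_I=D\lambda$. The inequality $\|\hat g-g^0\|\le\|\hat f-f^0\|$ follows from $\mathbb E[X\mid Z]=0$. ∎

### Two corrections to the printed statements

Theorem 1 with $A=1$ differs from the arXiv text of [1] in two ways.

1. The exponent in the probability is printed there with $n\lambda$ in place of $n\lambda^2$. That version is false, even for the tuning of Corollary 2. The order $n\lambda^2$ is best possible (Proposition 5).
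2. No lower bound on $\lambda$ or $\xi$ is printed. Without one the statements contradict the minimax lower bound. The orders in (T) cannot in general be lowered (Proposition 6).

These propositions are not used in the proof of Theorem 1. All comparisons with [1] refer to the main text of its arXiv version. I have not had access to its appendix or to the journal version, whose statements may differ.

## 2. Previous work and what is new

That additive components can be estimated at their one-component rates goes back to Stone [2]. Cai and Yuan [3] obtained the minimax rate for the functional component alone. The result for the present model is due to Guo, Fan and Zhu [1], who bound empirical processes through local Rademacher and Gaussian complexities. I know of no later proof of it.

The closest earlier theorem is that of van de Geer and Muro [4, Theorem 3.1], for additive models under entropy conditions. It has the same form as Theorem 1, with tuning of the order (T) and probability $1-C\exp(-n\lambda^2/c)$. Its proof localizes twice by convexity and controls five suprema of empirical processes, using separate results on uniform convergence of empirical norms and inner products. It also allows correlated components and non-quadratic penalties, which are outside the setting of [1] and of this paper. Wahl [5] treats related least squares estimators on finite-dimensional spaces by random matrix concentration.

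Normal equations, whitening and the effective dimension are standard tools for ridge regression; see Caponnetto and De Vito [6]. Zhang and Lei [7] use them when the second component is finite-dimensional. In such deviation bounds (for example [7, Lemma 1]), the confidence parameter multiplies the dimension term, so they do not give exponential confidence at the optimal radius. For that, the two terms must add. Vector Bernstein inequalities of this additive kind are usually derived from Talagrand's inequality [8, Chapter 8].

What is new here is the proof, which rests on two observations.

* **One sample mean per component suffices.** We treat the error and both feature vectors as a single Hilbert-space-valued noise. The norm of one sample mean then bounds the noise term, the quadratic term and the cross term together. Part (a) follows from the sum of the two normal equations, and part (b) from the first of them. No localization is needed.
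* **That sample mean needs only a tangent-line inequality.** Lemma 3 below replaces symmetrization, contraction, and Talagrand or matrix concentration.

I do not claim the device in Lemma 3 as new. It follows the smooth-potential method of Pinelis [9] and the pathwise approach of Rakhlin and Sridharan [10], and square-root potentials are familiar in online learning [11].

## 3. Proof of Theorem 1

### 3.1 Notation and effective dimension

Let $H_1=\mathcal H_K$, $H_2=\mathcal H_G$ and $H=H_1\oplus H_2$. These spaces are separable because the kernels are continuous. We keep $\|\cdot\|$ for the $L_2$ norm and write $|\cdot|$ for all other Hilbert norms, including the Hilbert–Schmidt norm. The symbol $P_n$ denotes the sample average, and $P$ the expectation over a fresh observation.

Put

$$\phi_1=L_KX,\qquad \phi_2=G(\cdot,Z),\qquad \phi=(\phi_1,\phi_2).$$

The reproducing property gives $f(X,Z)=\langle f,\phi\rangle$ for $f\in H$. Since $|\phi_1|^2=\iint X(s)K(s,t)X(t)\,ds\,dt$ and $|\phi_2|^2=G(Z,Z)$, assumption (A2) gives $|\phi|\le\kappa$. Since $\mathbb E[X\mid Z]=0$,

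$$P(f_1f_2)=0\qquad\text{for all }f_1\in H_1,\ f_2\in H_2. \tag{1}$$

Let $\Sigma_j=\mathbb E\,\phi_j\otimes\phi_j$, where $v\otimes u$ is the operator $b\mapsto\langle u,b\rangle v$. For $\mu>0$ and $b\in H_j$, define

$$N_j(\mu)=\operatorname{tr}\bigl[\Sigma_j(\Sigma_j+\mu^2)^{-1}\bigr],\qquad \|b\|_\mu^2=\|b\|^2+\mu^2|b|^2=\bigl|(\Sigma_j+\mu^2)^{1/2}b\bigr|^2 .$$

The nonzero eigenvalues of $\Sigma_1$ and $\Sigma_2$ are those of the two operators in (A3). To see this, let $J_1:H_1\to L_2(\mathcal T)$ and $J_2:H_2\to L_2(P_Z)$ be the natural maps. Then

$$\Sigma_1=J_1^*L_CJ_1,\quad L_K=J_1J_1^*,\qquad \Sigma_2=J_2^*J_2,\quad L_G=J_2J_2^* .$$

Now use the fact that $T^*T$ and $TT^*$ have the same nonzero eigenvalues, for $T=L_C^{1/2}J_1$, $T=L_C^{1/2}L_K^{1/2}$ and $T=J_2$.

It follows that $N_1(\mu)\le C_1\mu^{-1/r}$ for $\mu\le1$, with $C_1=C_1(\kappa,c_1,r)$. Indeed,

$$N_1(\mu)\le\int_0^\infty\frac{c_1\,dt}{c_1+\mu^2t^{2r}}=C_1\mu^{-1/r}\quad\text{if }r>\tfrac12,$$

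$$N_1(\mu)\le\mu^{-2}\operatorname{tr}\Sigma_1\le\kappa^2\mu^{-1/r}\quad\text{if }r\le\tfrac12 .$$

At $\mu=n^{-r/(2r+1)}$ the bound equals $C_1n\mu^2$. The same holds for $N_2$, with $m$ and a constant $C_2$. Take $M=\max(1,\sqrt{C_1}/L,\sqrt{C_2}/L)$. Since $N_j$ is nonincreasing, (T) implies

$$N_j(\mu_j)\le nL^2\mu_j^2\quad(j=1,2),\qquad\text{where }\mu_1=A\lambda,\quad\mu_2=A\xi . \tag{2}$$

This is the only use of (A3) and (T).

### 3.2 The deviation bound

**Lemma 3.** *Let $z_1,\dots,z_n$ be independent copies of a random vector $z$ in a separable Hilbert space, and let $\rho>0$. Suppose that*

$$\mathbb E\exp\Bigl(\langle a,z\rangle+\frac{|z|^2}{2\rho}\Bigr)\le e^{\gamma}\qquad\text{whenever }|a|\le1 .$$

*Then $|z_1+\dots+z_n|\le2\rho+n\gamma$ with probability at least $1-e^{-\rho}$.*

*Proof.* Let $F(s)=\sqrt{\rho^2+|s|^2}$. The square root lies below its tangent lines, and $F\ge\rho$. Hence

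$$F(s+z)\le F(s)+\Bigl\langle\frac{s}{F(s)},z\Bigr\rangle+\frac{|z|^2}{2\rho}.$$

Put $S_k=z_1+\dots+z_k$. Since $|s/F(s)|\le1$, conditioning on $S_{k-1}$ gives $\mathbb Ee^{F(S_k)}\le e^\gamma\,\mathbb Ee^{F(S_{k-1})}$. Thus $\mathbb Ee^{|S_n|}\le e^{\rho+n\gamma}$. Apply Markov's inequality. ∎

**Lemma 4.** *Fix $j\in\{1,2\}$ and $\mu>0$, and suppose that $\rho:=nL^2\mu^2\ge\max(1,N_j(\mu))$. With probability at least $1-e^{-\rho}$, for all $b\in H_j$ and $w\in H$,*

$$|P_n(b\epsilon)|\le\frac\mu8\|b\|_\mu,\qquad |(P_n-P)(bw)|\le\frac\mu8\|b\|_\mu\,|w| .$$

*Proof.* Define

$$u=\mu(\Sigma_j+\mu^2)^{-1/2}\phi_j,\qquad \eta=(\epsilon,\phi)\in\mathbb R\oplus H,\qquad \zeta=\frac L\kappa\,\eta\otimes u .$$

Then

$$|u|\le\kappa,\qquad \mathbb E\,u\otimes u\preceq\mu^2I,\qquad \mathbb E|u|^2=\mu^2N_j(\mu)\le\mu^2\rho .$$

Also $|\eta|^2\le\kappa^2Q$, where $Q=1+\epsilon^2$ is independent of $u$. Gaussian integration gives $\mathbb EQ=2$ and $\mathbb E[Qe^{Q/4}]=3\sqrt2\,e^{1/4}<6$.

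We apply Lemma 3 to $z=\zeta-\mathbb E\zeta$, in the space of Hilbert–Schmidt operators from $H_j$ to $\mathbb R\oplus H$. Fix such an operator $a$ with $|a|\le1$, so that $\mathbb E|au|^2\le\mu^2$. Put

$$x=\langle a,\zeta\rangle=\frac L\kappa\langle au,\eta\rangle,\qquad y=\frac{|\zeta|^2}{\rho}.$$

Then

$$x^2\le L^2Q|au|^2,\qquad y\le L^2Q|u|^2/\rho,\qquad |x|+y\le|\zeta|+|\zeta|^2\le Q/4 .$$

Since $y\ge0$, we have $e^{x+y}=e^x+e^x(e^y-1)\le1+x+(x^2/2+y)e^{|x|+y}$. By independence,

$$\mathbb Ee^{x+y}\le1+\mathbb Ex+6L^2\bigl(\tfrac12\mu^2+\mu^2\bigr)\le\exp(\mathbb Ex+9L^2\mu^2).$$

Moreover $|z|^2/2\le|\zeta|^2+\mathbb E|\zeta|^2$ and $\mathbb Ey\le2L^2\mu^2$. Therefore

$$\mathbb E\exp\Bigl(\langle a,z\rangle+\frac{|z|^2}{2\rho}\Bigr)\le e^{-\mathbb Ex+\mathbb Ey}\,\mathbb Ee^{x+y}\le e^{11L^2\mu^2}=e^{11\rho/n}.$$

By Lemma 3, with probability at least $1-e^{-\rho}$,

$$|(P_n-P)(\eta\otimes u)|\le\frac\kappa L\cdot\frac{13\rho}{n}=\frac{\mu^2}8 .$$

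Apply this operator to $(\Sigma_j+\mu^2)^{1/2}b$. That vector has norm $\|b\|_\mu$, and its inner product with $u$ is $\mu\,b(X,Z)$. We obtain $|(P_n-P)(b\eta)|\le\mu\|b\|_\mu/8$. Now take inner products with $(1,0)$ and $(0,w)$, and use $P(b\epsilon)=0$. ∎

### 3.3 The normal equations

Assume (H1), so that $\lambda\le\xi$. If $nL^2\lambda^2<1$, the probability claimed in Theorem 1 is negative and there is nothing to prove. Otherwise, by (2), Lemma 4 applies for $j=1,2$ with $\mu=\mu_j$. Its two events hold together with probability at least $1-2\exp(-nL^2\lambda^2)$. The rest of the argument is deterministic on their intersection.

Write $(\lambda_1,\lambda_2)=(\lambda,\xi)$ and $f^0=(f_1^0,f_2^0)$, and set

$$h=(h_1,h_2)=\hat f-f^0,\qquad e_j=\|h_j\|_{\mu_j},\qquad B_j=\lambda_j|f_j^0| .$$

Since $|h_j|\le e_j/\mu_j$, Lemma 4 and (1) give

$$|P_n(h_j\epsilon)|\le\frac{\mu_j}8e_j,\qquad P_nh_j^2+\mu_j^2|h_j|^2\ge\frac78e_j^2,\qquad |P_n(h_1h_2)|\le\frac{\lambda}{8\xi}\,e_1e_2 . \tag{3}$$

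For the second bound take $b=w=h_j$. For the third take $j=1$, $b=h_1$ and $w=h_2$. The factor $\lambda/\xi$ in the third bound is what protects the smoother component from the rougher one.

The derivative of the penalized criterion at $\hat f$ in the direction $h_j$ vanishes. Since $Y-\hat f=\epsilon-h$, this gives

$$P_n(hh_j)+\lambda_j^2|h_j|^2=P_n(h_j\epsilon)-\lambda_j^2\langle f_j^0,h_j\rangle\le A\Bigl(\frac{\lambda_j}8+B_j\Bigr)e_j . \tag{4}$$

**Proof of (a).** Put $E=(e_1^2+e_2^2)^{1/2}$. Use (3), then the sum of (4) over $j$, and finally Cauchy–Schwarz with (H1):

$$\begin{aligned}
\frac34E^2\le\frac78E^2-\frac14e_1e_2
&\le P_nh^2+\sum_j\mu_j^2|h_j|^2\\
&\le A^2\Bigl(P_nh^2+\sum_j\lambda_j^2|h_j|^2\Bigr)
\le A^3\Bigl(\frac{\sqrt2}8+\frac14\Bigr)RE .
\end{aligned}$$

Hence $E\le\frac{2+\sqrt2}6A^3R\le A^3R/\sqrt3$. By (1) and Cauchy–Schwarz, $\tau(h)\le\sqrt3\,E\le A^3R$.

**Proof of (b).** Use (4) for $j=1$ only, and move the cross term to the right. By (3), the bound $e_2\le A^3R$ just proved, and (H2),

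$$\frac78e_1^2\le A^2\bigl(P_nh_1^2+\lambda^2|h_1|^2\bigr)\le A^5\Bigl(\frac\lambda8+B_1+\frac{\lambda R}{8\xi}\Bigr)e_1\le\frac12A^5R_I\,e_1 .$$

Hence $\tau_I(h_1)\le\sqrt2\,e_1\le\frac{4\sqrt2}7A^5R_I\le A^5R_I$. This proves Theorem 1. ∎

## 4. The two corrections are necessary

In this section $\delta\in(0,1]$ is arbitrary, so choosing a smaller $\delta$ does not rescue the printed statements.

### The exponent

**Proposition 5.** *Let $\lambda\le\xi\le R\le1$, $R\lambda/\xi\le R_I\le R$ and $\lambda\le\delta/2$. Fix any $r>0$ and any $Z$ and $G$ allowed by (A2)–(A3). There is a model satisfying (A1)–(A3) with $D_x=D_K=c_1=1$, as well as (H1) and (H2), in which*

$$\mathbb P\bigl(\tau_I(\hat\beta-\beta^0)>R_I\bigr)\ge\exp(-2n\lambda^2/\delta^2).$$

*If $R_I=R$, the same lower bound holds for $\mathbb P(\tau(\hat f-f^0)>R)$.*

*Proof.* Take $\mathcal T=[0,1]$, $K\equiv1$ and $q=\lambda^2/\delta^2\le1/4$. Independently of $Z$, let $X$ be the constant function $1$, $-1$ or $0$, with probabilities $q/2$, $q/2$ and $1-q$. The only nonzero eigenvalue of $L_K^{1/2}L_CL_K^{1/2}$ is $q$. Take $g^0=0$ and $\beta^0\equiv\delta R_I/\lambda$. All the hypotheses then hold.

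With probability $(1-q)^n\ge e^{-2nq}$, every $X_i$ is zero. In that case $\hat\beta=0$, and

$$\tau_I(\hat\beta-\beta^0)=(\sqrt q+\lambda)\,\frac{\delta R_I}{\lambda}=(1+\delta)R_I>R_I .$$

Finally, $\tau(\hat f-f^0)\ge\tau_I(\hat\beta-\beta^0)$ by (1). ∎

Suppose $\lambda\to0$ and $n\lambda\to\infty$, as in Corollary 2. Then this lower bound eventually exceeds $C\exp(-cn\lambda)$ for any fixed $c,C>0$. The constants in [1] depend only on $D_x,D_K,D_G,c_1,c_2,r,m$, all of which are fixed in the example. So the printed exponent is impossible in both theorems, and $n\lambda^2$ is the right order.

### The tuning condition

The next proposition is the classical minimax bound, proved by Assouad's method (see [12]). It also shows that the rates in Corollary 2 are optimal when the eigenvalue bounds in (A3) are attained up to constants.

**Proposition 6.** *Suppose that the eigenvalues of $\Sigma_j$ satisfy $\sigma_k\ge ck^{-2\alpha}$ for all $k$, and that the other component of $f^0$ is zero. Let $d=\lfloor(cn)^{1/(2\alpha+1)}\rfloor\ge1$. For every estimator $\tilde f_j$ there is an $f_j^0\in H_j$ with $|f_j^0|\le1$ such that*

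$$\mathbb P\Bigl(\|\tilde f_j-f_j^0\|^2\ge\frac d{32n}\Bigr)\ge\frac18 .$$

*Proof.* Choose eigenvectors $\psi_k$ of $\Sigma_j$ that are orthonormal in $L_2(P)$. They are orthogonal in $H_j$, and $|\psi_k|^2=1/\sigma_k$. For independent uniform signs $\omega_k$, put

$$f_j^0=\frac1{2\sqrt n}\sum_{k\le d}\omega_k\psi_k,\qquad\text{so that}\qquad |f_j^0|^2\le\frac{d^{2\alpha+1}}{4cn}\le1 .$$

The laws of the sample for two sign vectors differing in one place have Kullback–Leibler divergence $1/2$. By Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, their total variation distance is at most $1/2$. So any guess of $\omega_k$ is wrong with probability at least $1/4$.

Guess $\omega_k$ by the sign of $P(\tilde f_j\psi_k)$, and let $W$ be the number of wrong guesses. Since $W\le d$ and $\mathbb EW\ge d/4$, we have $\mathbb P(W\ge d/8)\ge1/8$. Bessel's inequality gives $\|\tilde f_j-f_j^0\|^2\ge W/(4n)$. The claim therefore holds on average over the signs, and hence for some choice of them. ∎

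Models attaining (A3) exist for all $r>1$ and $m>1/2$. With $\varphi_k(t)=\sqrt2\cos(k\pi t)$ on $[0,1]$, take

$$K(s,t)=\sum_k k^{-r}\varphi_k(s)\varphi_k(t),\qquad G(s,t)=\sum_k k^{-2m}\varphi_k(s)\varphi_k(t),\qquad X=\sum_k\pm k^{-r/2}\varphi_k ,$$

with independent uniform signs and an independent uniform $Z$. The eigenvalues in (A3) are then exactly $k^{-2r}$ and $k^{-2m}$.

For $|f^0|\le1$ and $\lambda\le\xi\le\delta$, the radii $R=\xi/\delta$ and $R_I=\lambda/\delta$ satisfy (H1) and (H2). By Proposition 6, in this model the bound $\tau_I\le R_I$ cannot hold with probability tending to one, uniformly over $|f^0|\le1$, if $\lambda=o(n^{-r/(2r+1)})$. The same is true of the bound $\tau\le R$ if $\xi=o(n^{-m/(2m+1)})$.

For example, the choice $\lambda=\xi=n^{-1/2}\log n$ contradicts both statements if (T) is omitted, whichever of the two exponents is used.
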